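\documentclass[12pt,a4paper]{amsart}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=27truemm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\so}{\mathfrak{so}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Ui}{\mathbf{U}^\imath}
\newcommand{\KNT}{\mathsf{KNT}}
\newcommand{\GTP}{\mathsf{GTP}}
\newcommand{\GT}{\mathsf{GT}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
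\newcommand{\hf}{\tfrac12}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}

\title{Orthogonal Gelfand--Tsetlin bases at $q=\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quantum symmetric pairs of types $B\mathrm{II}$ and $D\mathrm{II}$ give a Gelfand--Tsetlin basis of every finite-dimensional simple module over the quantum group of $\so_N$.
We compute this basis at $q=\infty$ for all $N$ and all highest weights.
For even $N$, each basis vector tends to one Kashiwara--Nakashima tableau, which is given by a closed formula.
For odd $N$, the transition matrix is an explicit direct sum of Hadamard matrices.
This extends Watanabe's bijection between tableaux and patterns to spin weights and replaces its iterative definition by a formula.
We also prove the assumption on which his results in type $B$ depend.
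\end{abstract}

\maketitle

\section{Introduction}
\subsection{Gelfand--Tsetlin bases and crystals}
A finite-dimensional simple module over $\mathfrak{gl}_N$ or $\so_N$ restricts without multiplicities to $\mathfrak{gl}_{N-1}$ or $\so_{N-1}$.
Repeated restriction splits it into lines, which are indexed by \emph{Gelfand--Tsetlin patterns}; see \cite{Mol06}.
For $\mathfrak{gl}_N$, the same can be done with quantum groups, and Date, Jimbo, and Miwa \cite{DJM90} showed that the resulting basis degenerates to semistandard tableaux in the crystal limit.
Our subject is the orthogonal counterpart of their theorem.

\subsection{Kashiwara--Nakashima tableaux}
Let $X^+_N$ be the set of dominant weights of $\so_N$, spin weights included.
For $\lambda\in X^+_N$, we write $\GTP_N(\lambda)$ for the set of patterns with top row $\lambda$, and $V_q(\lambda)$ for the simple module over the quantum group $\U=\U(\so_N)$.
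The crystal of $V_q(\lambda)$ is the set $\KNT_N(\lambda)$ of \emph{Kashiwara--Nakashima tableaux} \cite{KaNa94}.

There are combinatorial ways to label this crystal by patterns.
Littelmann \cite{Lit98} related string coordinates to patterns of the kind introduced by Berenstein and Zelevinsky \cite{BeZe88}.
The $\pm$-diagrams of \cite{Sch08,FOS09} describe the restriction of the crystal to $\so_{N-2}$.
These constructions involve no action of $\so_{N-1}$, whose quantum group has no natural embedding in $\U$.

\subsection{Quantum symmetric pairs}
Kolb and Stephens \cite{KoSt25} proposed to use the chain
\begin{equation}\label{eq_chain}
 \U(\so_N)\supset\Ui\supset\U(\so_{N-2})\supset\cdots,
\end{equation}
where $\Ui$ is the $\imath$quantum group of type $D\mathrm{II}$ ($N$ even) or $B\mathrm{II}$ ($N$ odd).
They developed its representation theory for even $N$.

Watanabe \cite{Wat26} derived from \eqref{eq_chain} a bijection $\KNT_N(\lambda)\to\GTP_N(\lambda)$ when $N$ is even and $\lambda$ has integer entries.
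It is computed by shortening the first column and reinserting the rest, until the tableau stops changing.
This method does not apply to spin weights.
For odd $N$ and integer entries, the analogous result is stated under an assumption on simple $\Ui$-modules \cite[Assumption 7.7.2]{Wat26}.
Results of Liu on type $B\mathrm{II}$ have been announced \cite[\S1.4]{Wat26}, and ongoing work of Balagovi\'c, Kolb, and Liu is mentioned in \cite{Schl26}.
For specialization arguments for general quantum symmetric pairs, see \cite{Mee26}.

\subsection{Results}
Let $N\ge3$, $n:=\lfloor N/2\rfloor$, and $r:=\lfloor (N-1)/2\rfloor$.
We write $\nu\prec\lambda$ for the interlacing condition.

\begin{thm}[Branching rules (Theorem \ref{thm_simple})]
For each $\nu\in X^+_{N-1}$, exactly one simple $\Ui$-module $V^\imath(\nu)$, up to isomorphism, occurs in a finite-dimensional $\U$-module and has as classical limit the simple module of highest weight $\nu$.
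The branching rules for \eqref{eq_chain} are the classical ones.
In particular, \cite[Assumption 7.7.2]{Wat26} holds.
\end{thm}

For even $N$, this is known from \cite{KoSt25}.
It follows that $V_q(\lambda)$ is a direct sum of lines $V_q(\lambda)[G]$, $G\in\GTP_N(\lambda)$.

To describe their limits, let $T\in\KNT_N(\lambda)$.
Let $T^0$ be the lowest weight element of the $\so_{N-2}$-component of $T$, and put $T^i:=\tF_i^{\max}T^{i-1}$ for $1\le i<r$.
Define
\[
 t_i:=-\wt(T^{i-1})_i+
 \begin{cases}
  \varphi_i(T^{i-1})&\text{if } i<r,\\
  \max\{\varphi_{n-1}(T^{r-1}),\varphi_n(T^{r-1})\}&\text{if $i=r$ and $N$ is even},\\
  \hf\varphi_n(T^{r-1})&\text{if $i=r$ and $N$ is odd}.
 \end{cases}
\]
For even $N$, set $\nu(T):=(t_1,\dots,t_r)$.
For odd $N$, replace the last entry by $-t_r$ if $t_r-\lambda_1\in\Z$, and by $t_r+\hf$ otherwise.
Continuing in the $\so_{N-2}$-component of $T$, we get a sequence $\GT(T)=(\lambda,\nu(T),\dots)$.

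\begin{thm}[Gelfand--Tsetlin bases at $q=\infty$ (Theorems \ref{thm_bij} and \ref{thm_main}, Corollary \ref{cor_compare})]
Let $N\ge3$ and $\lambda\in X^+_N$ be arbitrary.
The map $\GT\colon\KNT_N(\lambda)\to\GTP_N(\lambda)$ is a bijection with an explicit inverse $G\mapsto T_G$, and it has the following properties.
\begin{enumerate}
\item If $N$ is even, the line $V_q(\lambda)[G]$ is spanned at $q=\infty$ by $T_G$.
\item If $N$ is odd, it is spanned at $q=\infty$ by
\[
 \sum_{G'}(-1)^{\mathsf{neg}(G,G')}\,T_{G'}.
\]
Here $G'$ runs over the patterns that agree with $G$ up to the signs of the entries, and $\mathsf{neg}(G,G')$ counts the positions at which both patterns are negative.
\item If $N$ is even and $\lambda\in\Z^n$, then $\GT$ is Watanabe's bijection.
\end{enumerate}
\end{thm}

The numbers $t_i$ are affine functions of Littelmann's string coordinates, so the bijectivity alone should be seen as a variant of \cite{Lit98}.
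The new content is (1)--(3).
Assertion (2) shows that, for odd $N$, the chain \eqref{eq_chain} attaches to a tableau exactly a pattern without signs.
This explains the ambiguity observed in \cite[Remark 7.2.3]{Wat26}.
We neither use the type $B$ algorithm of \cite{Wat26} nor compare its signs with ours.

From \cite{Wat26} we take the idea of alternating a $\Ui$-linear operation on the leftmost tensor factor with crystal isomorphisms.
We apply it to tensor powers of the spin module, where the operation is just the change of one sign.
A Knuth type theorem (Theorem \ref{thm_knuth}) describes the resulting equivalence classes, and a dimension count then identifies the limits.

\subsection{Organization}
Notation is fixed in \S\ref{sect_prelim}.
We construct $\GT$ in \S\ref{sect_bij} and prove the Knuth type theorem in \S\ref{sect_words}.
The simple $\Ui$-modules are treated in \S\ref{sect_qsp}, and the limits at $q=\infty$ in \S\ref{sect_infty}.

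\section{Preliminaries}\label{sect_prelim}
This section collects standard facts on weights and crystals.
Our conventions agree with \cite{Wat26} and \cite{BuSc17}.

\subsection{Weights and patterns}
Weights of $\so_N$ are vectors in $\Z^n\sqcup(\hf+\Z)^n$.
Let $\epsilon_i$ be the standard basis and $d_i$ the dual basis.
The simple roots and coroots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ and $h_i=d_i-d_{i+1}$ for $i<n$, together with
\[
 (\alpha_n,h_n)=
 \begin{cases}
 (\epsilon_{n-1}+\epsilon_n,\ d_{n-1}+d_n)&\text{if $N$ is even},\\
 (\epsilon_n,\ 2d_n)&\text{if $N$ is odd}.
 \end{cases}
\]
The \emph{spin} $\mathsf{s}(\lambda)\in\{0,\hf\}$ is the class of the entries of $\lambda$ modulo $\Z$.
For $\lambda\in X^+_N$ and $\nu\in X^+_{N-1}$, we write $\nu\prec\lambda$ if $\mathsf{s}(\nu)=\mathsf{s}(\lambda)$ and
\[
 \begin{cases}
 \lambda_1\ge\nu_1\ge\lambda_2\ge\dots\ge\lambda_r\ge\nu_r\ge|\lambda_n|&\text{if $N$ is even},\\
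 \lambda_1\ge\nu_1\ge\lambda_2\ge\dots\ge\lambda_r\ge|\nu_r|&\text{if $N$ is odd}.
 \end{cases}
\]
Here $X^+_2=\hf\Z$.
We let $X^+_1$ consist of the empty weight, which interlaces every element of $X^+_2$.
The simple $\so_N$-modules $V_N(\lambda)$ satisfy
\begin{equation}\label{eq_branch}
 V_N(\lambda)|_{\so_{N-1}}\simeq\bigoplus_{\nu\prec\lambda}V_{N-1}(\nu),
\end{equation}
and $\GTP_N(\lambda)$ is the set of chains $\lambda=\lambda^N\succ\lambda^{N-1}\succ\dots\succ\lambda^2$.

For $\nu\in X^+_{N-1}$, put $\nu^\pm:=(\nu_1,\dots,\nu_{r-1},\pm|\nu_r|)$.
If $N$ is even, then $\nu^+=\nu$, and $\nu^-$ will not be used.
Define $\widehat\nu\in X^+_N$ by
\[
 \widehat\nu:=(\nu,\mathsf{s}(\nu))\quad(N\text{ even}),\qquad \widehat\nu:=\nu^+\quad(N\text{ odd}).
\]
We write $\le$ for the coordinatewise order.
Then $\nu\prec\widehat\nu$, and
\begin{equation}\label{eq_hat}
 \eta\prec\widehat\nu\ \Longrightarrow\ \eta^+\le\nu^+.
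\end{equation}

\subsection{Crystals}
By a \emph{crystal} we mean a finite disjoint union of crystals isomorphic to various $\KNT_N(\lambda)$.
For an element $b$, let $\sP(b)$ be the corresponding tableau and $\sh(b)$ its shape.

Forgetting the node $1$ and the first coordinate of the weight gives an $\so_{N-2}$-crystal.
Its nodes are $I_\bullet:=\{2,\dots,n\}$ if $N\ge5$, and $I_\bullet:=\emptyset$ if $N\le4$.
Let $\sP_\bullet(b)$ be the $\so_{N-2}$-tableau corresponding to $b$.
The sets $\KNT_2(\mu)$ and $\KNT_1(\emptyset)$ are singletons.

Put $\sL_ib:=\tF_i^{\varphi_i(b)}b$.
If $(i_1,\dots,i_k)$ is a reduced word for the longest element of the Weyl group, then $\sL_{i_k}\cdots\sL_{i_1}b$ is the lowest weight element of the component of $b$ \cite[\S1]{Lit98}.
With $z_+:=\max\{z,0\}$, the tensor product rule gives
\begin{equation}\label{eq_tensor}
 \varphi_i(b\otimes b')=\varphi_i(b)+k,\quad
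 \sL_i(b\otimes b')=\sL_ib\otimes\tF_i^kb',\quad
 \text{where } k=(\varphi_i(b')-\varepsilon_i(b))_+.
\end{equation}

\subsection{Spin words}
The \emph{spin crystal} is $\cS:=\{\pm\hf\}^n$, with $\wt(\sigma)=\sigma$ and $\tF_i\sigma=\sigma-\alpha_i$ whenever this lies in $\cS$.
It has two components if $N$ is even.
Put $\omega:=(\hf,\dots,\hf)$.
As the components are minuscule,
\begin{equation}\label{eq_pieri}
 \cS\otimes\KNT_N(\xi)\simeq\bigsqcup_{\sigma\in\cS,\ \xi+\sigma\in X^+_N}\KNT_N(\xi+\sigma).
\end{equation}
A \emph{spin word} is an element of $\cS^{\otimes k}$ with $k\ge1$.
Every tableau equals $\sP(b)$ for some spin word $b$.
By \eqref{eq_tensor}, the operator $\sL_i$ commutes with taking prefixes, and
\begin{equation}\label{eq_prefix}
 \varphi_i(b)=\max_\beta\,\langle h_i,\wt(\beta)\rangle,
\end{equation}
where $\beta$ runs over the prefixes of $b$, including the empty one and $b$ itself.
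In other words, $\sL_i$ is a Pitman transform in the sense of \cite{BBO05}.

\section{Tableaux and patterns}\label{sect_bij}
In this section, we attach a weight of $\so_{N-1}$ to each element of an $\so_N$-crystal, and use it to define $\GT$.

\subsection{Intermediate weights}
Write $x(b)=(x_1(b),\dots,x_n(b)):=-\wt(b)$.
Thus $\tF_i$ adds $\alpha_i$ to $x$, and $\varepsilon_i=\varphi_i+\langle h_i,x\rangle$.

\begin{defi}[Intermediate weights]\label{def_nu}
Let $b$ be an element of a crystal, and set $\lambda:=\sh(b)$ and $\mu:=\sh(\sP_\bullet(b))$.
Let $b^0$ be the lowest weight element of the $\so_{N-2}$-component of $b$, and let $b^i:=\sL_ib^{i-1}$ for $1\le i<r$.
Put
\[
 (p_-,p_+):=
 \begin{cases}
 (\varphi_{n-1}(b^{r-1}),\ \varphi_n(b^{r-1}))&\text{if $N$ is even},\\
 (\hf\varphi_n(b^{r-1}),\ \hf\varphi_n(b^{r-1}))&\text{if $N$ is odd},
 \end{cases}
\]
$a_i:=\varphi_i(b^{i-1})$ for $i<r$, and $a_r:=\max\{p_-,p_+\}$.
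For $1\le i\le r$, put
\[
 y_i:=x_i(b^{i-1}),\qquad t_i:=y_i+a_i.
\]
The \emph{intermediate weight} of $b$ is
\[
 \nu(b):=
 \begin{cases}
 (t_1,\dots,t_r)&\text{if $N$ is even},\\
 (t_1,\dots,t_{r-1},-t_r)&\text{if $N$ is odd and } t_r\in\mathsf{s}(\lambda)+\Z,\\
 (t_1,\dots,t_{r-1},t_r+\hf)&\text{if $N$ is odd and } t_r\notin\mathsf{s}(\lambda)+\Z.
 \end{cases}
\]
\end{defi}

All entries of $\nu(b)$ lie in $\mathsf{s}(\lambda)+\Z$.
The weight $\nu(b)$ depends only on $\sP(b)$, and it is constant on $\so_{N-2}$-components.

We need some further notation.
Let $c^r:=\sL_n\sL_{n-1}b^{r-1}$ if $N$ is even, and $c^r:=\sL_nb^{r-1}$ if $N$ is odd.
Set
\[
 c^i:=\sL_ic^{i+1},\quad \delta_i:=\varphi_i(c^{i+1})\quad(1\le i<r),\qquad
 \delta_0:=0,\quad \delta_r:=\min\{p_-,p_+\}.
\]
Finally, set $\ell:=(-1)^n\lambda_n$ and $m:=(-1)^{n-1}\mu_{n-1}$ if $N$ is even, and $\ell:=m:=0$ if $N$ is odd.
We write $t_i(b)$, $m(b)$, and so on when the element has to be specified.

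\begin{lem}[String lengths]\label{lem_string}
We have
\begin{gather}
 \lambda_i=t_i+\delta_i-\delta_{i-1}\quad(i\le r),\qquad \ell-m=p_+-p_-,\label{eq_la}\\
 \mu_i=y_{i+1}+a_i=t_{i+1}+a_i-a_{i+1}\quad(i<r),\label{eq_mu}\\
 \varepsilon_i(b^{i-1})=t_i-\mu_i,\qquad \varepsilon_i(c^{i+1})=t_i-\lambda_{i+1}\quad(i<r).\label{eq_eps}
\end{gather}
If $N$ is odd, then $\varepsilon_n(b^{r-1})=2t_r$.
If $N$ is even, then
\begin{equation}\label{eq_mid}
 \varepsilon_{n-1}(b^{r-1})=t_r-\max\{\ell,m\},\qquad \varepsilon_n(b^{r-1})=t_r+\min\{\ell,m\}.
\end{equation}
\end{lem}
\begin{proof}
In the vectors below, the entry after the semicolon is present only for even $N$.
The indices applied in passing from $b^0$ to $c^1$ complete a reduced word for the longest element of $I_\bullet$ to a reduced word for the longest element of the whole Weyl group.
So $c^1$ is the lowest weight element, and
\[
 x(b^0)=(y_1,\mu_1,\dots,\mu_{r-1};m),\qquad x(c^1)=(\lambda_1,\dots,\lambda_r;\ell).
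\]
Induction on $i$ gives
\[
 x(b^{i-1})=(t_1,\dots,t_{i-1},y_i,\mu_i,\dots,\mu_{r-1};m)
\]
and $y_{i+1}=\mu_i-a_i$.
Since $y_r+p_-+p_+=t_r+\delta_r$, we get
\[
 x(c^r)=(t_1,\dots,t_{r-1},t_r+\delta_r;\,m-p_-+p_+).
\]
The step from $c^{i+1}$ to $c^i$ changes the coordinates $i,i+1$ from $(t_i,\ t_{i+1}+\delta_{i+1})$ to $(t_i+\delta_i,\ t_{i+1}+\delta_{i+1}-\delta_i)$.
Later steps do not affect the coordinate $i+1$.
This proves \eqref{eq_la} and \eqref{eq_mu}.
The other formulas follow from $\varepsilon_i=\varphi_i+\langle h_i,x\rangle$.
For instance, the two sides of the first equation in \eqref{eq_mid} equal $p_-+y_r-m$, and those of the second equal $p_++y_r+m$.
\end{proof}

\begin{prop}[Interlacing]\label{prop_interlace}
We have $\nu(b)\in X^+_{N-1}$ and $\lambda\succ\nu(b)\succ\mu$.
\end{prop}
\begin{proof}
String lengths are nonnegative.
Hence Lemma \ref{lem_string} gives $t_i\ge\max\{\mu_i,\lambda_{i+1}\}$ for $i<r$, and $t_r\ge\max\{|\ell|,|m|\}$.

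For the remaining inequalities, assume that $b$ is a spin word, and let $\beta$ run over its prefixes.
By \eqref{eq_prefix}, we have $a_i(\beta)\le a_i(b)$ and $\delta_i(\beta)\le\delta_i(b)$ for all $i$, and
\begin{equation}\label{eq_amax}
 a_i(b)=\max_\beta\,(\mu_i-y_i)(\beta)\quad(i<r),\qquad a_r(b)=\max_\beta\,(|m|-y_r)(\beta).
\end{equation}
Let $i<r$.
Each $\mu(\beta)$ is dominant, so
\[
 a_{i+1}(b)\le\max_\beta\,(\mu_i-y_{i+1})(\beta)=\max_\beta a_i(\beta)=a_i(b).
\]
By \eqref{eq_mu}, this says that $\mu_i\ge t_{i+1}$.
In particular $t_i\ge t_{i+1}$, and the same holds for every $\beta$.
Therefore
\[
 \delta_i(b)=\max_\beta\,(t_{i+1}+\delta_{i+1}-t_i)(\beta)\le\max_\beta\delta_{i+1}(\beta)=\delta_{i+1}(b).
\]
Together with $\delta_1\ge0$ and \eqref{eq_la}, this gives $\lambda_i\ge t_i$ for all $i\le r$.

For odd $N$, the number $|\nu(b)_r|$ is the least element of $\mathsf{s}(\lambda)+\Z$ that is at least $t_r$.
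So it inherits the upper bounds just proved for $t_r$.
\end{proof}

\subsection{Bijections}
For a tableau $T$, define recursively
\[
 \GT(T):=\bigl(\sh(T),\ \nu(T),\ \GT(\sP_\bullet(T))\bigr).
\]
The recursion ends with $\GT(T)=(\sh(T))$ for $\so_2$, and with the empty sequence for $\so_1$.

\begin{thm}[Bijections between tableaux and patterns]\label{thm_bij}
For every $\lambda\in X^+_N$, the map $T\mapsto(\nu(T),\sP_\bullet(T))$ is a bijection
\[
 \KNT_N(\lambda)\to\bigsqcup_{\mu\prec\nu\prec\lambda}\{\nu\}\times\KNT_{N-2}(\mu).
\]
Consequently, $\GT\colon\KNT_N(\lambda)\to\GTP_N(\lambda)$ is a bijection.
\end{thm}
\begin{proof}
Since $t_r\ge0$, the weight $\nu(T)$ determines $t_1,\dots,t_r$.
By Lemma \ref{lem_string},
\begin{equation}\label{eq_exponents}
\begin{gathered}
 \delta_i=\sum_{j=1}^i(\lambda_j-t_j),\qquad p_\pm=\delta_r+(\pm(\ell-m))_+,\\
 a_i=\delta_r+|\ell-m|+\sum_{j=i}^{r-1}(\mu_j-t_{j+1}).
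\end{gathered}
\end{equation}
Let $T_{\mathrm{low}}$ be the lowest weight element of $\KNT_N(\lambda)$.
Then
\begin{equation}\label{eq_inverse}
 T^0=\tE_1^{a_1}\cdots\tE_{r-1}^{a_{r-1}}\;\tE_{\mathrm{mid}}\;\tE_{r-1}^{\delta_{r-1}}\cdots\tE_1^{\delta_1}\,T_{\mathrm{low}},
\end{equation}
where $\tE_{\mathrm{mid}}$ is $\tE_{n-1}^{p_-}\tE_n^{p_+}$ for even $N$ and $\tE_n^{2\delta_r}$ for odd $N$.
As $T^0$ and $\sP_\bullet(T)$ determine $T$, the map is injective.
Its source and target have the same cardinality by \eqref{eq_branch}.
The last assertion follows by induction on $N$.
\end{proof}

We write $T_G:=\GT^{-1}(G)$.
It is computed by \eqref{eq_exponents} and \eqref{eq_inverse}.
For later use, we note that $\langle d_1,\wt(T)\rangle=a_1-t_1$, so that
\begin{equation}\label{eq_weight}
 \langle d_1,\wt(T)\rangle=\sum_j\lambda_j+\sum_j\mu_j-2\sum_jt_j\qquad\text{if $N$ is odd}.
\end{equation}

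\begin{ex}[Intermediate weights]
Let $N=6$, and let $T$ be the tableau of shape $(2,1,-1)$ with column word $(\ol3,3,1,3)$.
Then $T^0=(\ol2,3,1,\ol2)$, so $y_1=-1$ and $a_1=3$.
Next, $T^1=(\ol1,3,2,\ol1)$, so $y_2=-1$ and $(p_-,p_+)=(0,2)$.
Hence $\nu(T)=(2,1)$, as in the example of \cite[\S1.5]{Wat26}.

For $N=4$ and any $\lambda$, equation \eqref{eq_la} reads $\nu(T)=\lambda_1-\min\{\varphi_1(T),\varphi_2(T)\}$.
\end{ex}

\section{Manipulation of spin words}\label{sect_words}
The \emph{type} of an element $b$ of a crystal is the pair
\[
 \tau(b):=(\nu(b)^+,\sP_\bullet(b)).
\]
In this section, we show that any two spin words of the same type are connected by two kinds of elementary moves.

\subsection{Insertion}
\begin{prop}[Inserting a spin letter]\label{prop_insert}
Let $b$ be a spin word and $\sigma\in\cS$.
Then $(b\otimes\sigma)^i=b^i\otimes\sigma^i$ for $0\le i<r$, where the letters $\sigma^i\in\cS$ depend only on $\tau(b)$ and $\sigma$.
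The type $\tau(b\otimes\sigma)$ also depends only on $\tau(b)$ and $\sigma$.
\end{prop}
\begin{proof}
Restriction to $\so_{N-2}$ commutes with tensor products.
So $\sP_\bullet(b\otimes\sigma)$ and, by \eqref{eq_tensor}, the letter $\sigma^0$ are determined by $\sP_\bullet(b)$ and $\sigma$.
For $1\le i<r$, equations \eqref{eq_tensor} and \eqref{eq_eps} give
\[
 \sigma^i=\begin{cases}\sL_i\sigma^{i-1}&\text{if } t_i(b)=\mu_i(b),\\ \sigma^{i-1}&\text{otherwise},\end{cases}
 \qquad t_i(b\otimes\sigma)=t_i(b)+x_i(\sigma^i).
\]
Put $u:=x_r(\sigma^{r-1})\in\{\pm\hf\}$.
Then $y_r(b\otimes\sigma)=y_r(b)+u$, and \eqref{eq_amax} yields
\[
 t_r(b\otimes\sigma)=\max\{t_r(b)+u,\ |m(b\otimes\sigma)|\}.
\]
This settles the case of even $N$.
For odd $N$, the right side is $\max\{t_r(b)+u,0\}$, and $t_r(b)$ is $\nu(b)^+_r$ or $\nu(b)^+_r-\hf$.
In either case, rounding up gives $\nu(b\otimes\sigma)^+_r=|\nu(b)^+_r+u|$.
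\end{proof}

\begin{defi}[Flip]
The \emph{flip} $\gamma\colon\cS\to\cS$ changes the sign of the first coordinate.
For any crystal $\cB$, we also write $\gamma$ for the map $\gamma\otimes1$ on $\cS\otimes\cB$.
\end{defi}

\begin{cor}[Invariance under the flip]\label{cor_flip}
The flip preserves types.
\end{cor}
\begin{proof}
It is enough to treat spin words.
For a letter $\sigma$, Proposition \ref{prop_interlace} forces $\nu(\sigma)^+=(\hf,\dots,\hf)$, and $\sP_\bullet(\sigma)$ does not involve the first coordinate.
Now apply Proposition \ref{prop_insert} repeatedly.
\end{proof}

\subsection{Minimal elements}
\begin{defi}[Minimal elements]
An element $b$ is \emph{minimal} if $\sh(b)_i=\nu(b)^+_i$ for all $i\le r$ and $|\ell(b)|\le\hf$.
\end{defi}

By \eqref{eq_exponents}, the number $\delta_r(b)$ is the sum of the nonnegative integers $\sh(b)_i-\nu(b)^+_i$ ($i\le r$) and of $\nu(b)^+_r-t_r\in\{0,\hf\}$.
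Hence
\begin{equation}\label{eq_minimal}
 b\text{ is minimal}\iff\delta_r(b)\le\hf\ \text{ and }\ |\ell(b)|\le\hf.
\end{equation}
By Theorem \ref{thm_bij}, a given type $(\nu,Z)$ has one minimal tableau if $\widehat\nu_n=0$, and two if $\widehat\nu_n>0$.
In the latter case, the two have shapes $(\nu,\pm\hf)$ if $N$ is even.
If $N$ is odd, they have shape $\nu$ and intermediate weights $\nu^\pm$.

\begin{lem}[Two minimal tableaux]\label{lem_twins}
Let $(\nu,Z)$ be a type with $\widehat\nu_n>0$, and put $\xi:=\widehat\nu-\omega\in X^+_N$.
Then $\cS\otimes\KNT_N(\xi)$ has exactly two elements of type $(\nu,Z)$.
They correspond to the two minimal tableaux, and the flip exchanges them.
\end{lem}
\begin{proof}
Suppose that the component $\KNT_N(\xi+\sigma)$ in \eqref{eq_pieri} contains an element of this type.
Then $\xi_i+\sigma_i\ge\nu_i$ for $i\le r$, so $\sigma_1=\dots=\sigma_r=\hf$.
The components with this property have shapes $(\nu,\pm\hf)$ if $N$ is even, and $\nu$ if $N$ is odd.
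Each occurs once.
So the elements of type $(\nu,Z)$ are the two minimal ones.
The flip preserves types and has no fixed point, so it exchanges them.
\end{proof}

\subsection{A Knuth type theorem}
Let $\approx$ be the equivalence relation on spin words generated by
\[
 b\approx b'\ \text{ if }\ \sP(b)=\sP(b'),\qquad\text{and}\qquad b\approx\gamma(b).
\]
Clearly, $b\approx b'$ implies $b\otimes\sigma\approx b'\otimes\sigma$.

\begin{thm}[Equivalence classes of spin words]\label{thm_knuth}
Two spin words are equivalent under $\approx$ if and only if they have the same type.
\end{thm}
\begin{proof}
Equivalent words have the same type by Corollary \ref{cor_flip}.
Minimal words of the same type are equivalent by Lemma \ref{lem_twins}.
It remains to show that every word is equivalent to a minimal one.

We use induction on the length.
Single letters are minimal.
Consider a word $b\otimes\sigma$.
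By the induction hypothesis, we may replace $b$ by \emph{any} minimal word of the same type.
We show that a suitable choice makes $b\otimes\sigma$ minimal.

If $N$ is odd, choose $b$ with $\nu(b)_r\le0$.
Then $t_r(b)=\nu(b)^+_r$ and $\delta_r(b)=0$.
By \eqref{eq_tensor}, we get $\delta_r(b\otimes\sigma)\le\hf$, and \eqref{eq_minimal} applies.

Let $N$ be even.
Then $\min\{p_-,p_+\}=0$ for $b$, and we are free to choose the sign in $\ell=\pm\mathsf{s}(\nu(b))$.
The numbers $t_r$, $m$, and
\[
 u:=x_{n-1}(\sigma^{r-1}),\qquad v:=x_n(\sigma^{r-1})
\]
do not depend on this choice.
We may assume that $v=\hf$, because exchanging the nodes $n-1$ and $n$ exchanges $p_\pm$ and negates $\ell$, $m$, and $v$.

Pass from $b$ to $b\otimes\sigma$.
Then $m$ increases by $\hf$, and $p_+$ is unchanged since $\varphi_n(\sigma^{r-1})=0$.
By \eqref{eq_tensor} and \eqref{eq_mid}, the number $p_-$ increases by $1$ if
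\begin{equation}\label{eq_push}
 u=-\hf\quad\text{and}\quad t_r=\max\{\ell,m\},
\end{equation}
and is unchanged otherwise.
By \eqref{eq_la}, the number $\ell$ changes by $-\hf$ in the first case and by $+\hf$ in the second.
We now make the choice.
\begin{itemize}
\item If $u=-\hf$ and $t_r=m$, choose $\ell\ge0$.
As $m=t_r\ge\ell$, condition \eqref{eq_push} holds and $p_+=0$.
So $\delta_r$ stays $0$, and $\ell$ becomes $\ell-\hf\in\{-\hf,0\}$.
\item Otherwise, choose $\ell\le0$.
If $u=-\hf$, then $t_r>m$ and $t_r\ge-m$, whence $t_r>0\ge\ell$.
Thus \eqref{eq_push} fails for both values of $u$.
So $\delta_r$ stays $0$, and $\ell$ becomes $\ell+\hf\in\{0,\hf\}$.
\end{itemize}
In both cases $b\otimes\sigma$ is minimal by \eqref{eq_minimal}.
\end{proof}

\begin{defi}[Reduction]
The \emph{reduction} $T\dn$ of a tableau $T$ is the unique tableau of shape $\widehat{\nu(T)}$ with $\nu(T\dn)=\nu(T)$ and $\sP_\bullet(T\dn)=\sP_\bullet(T)$.
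If $N$ is odd and $\nu(T)_r\ne0$, we write $T^\sharp$ for the other tableau with the same shape and type as $T$.
\end{defi}

Both are well defined by Theorem \ref{thm_bij}, and $(T^\sharp)\dn=(T\dn)^\sharp$.

\section{Quantum symmetric pairs of types $B\mathrm{II}$ and $D\mathrm{II}$}\label{sect_qsp}
In this section, we lift the flip to a $\Ui$-linear map and deduce the branching rules from it.

\subsection{Quantum symmetric pairs}
Let $\U=\U(\so_N)$ be the quantum group over $\Q(q)$, with the conventions of \cite{Lus93} and \cite[\S\S5.1, 7.4]{Wat26}.
Thus $q_i=q^2$ if $N$ is odd and $i<n$, and $q_i=q$ otherwise.
The comultiplication satisfies
\[
 \Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=1\otimes F_i+F_i\otimes K_i^{-1}.
\]
All $\U$-modules are finite-dimensional and of type $1$.

Let $\mathbf{A}_\infty\subset\Q(q)$ be the local ring at $q=\infty$.
Crystal bases are taken over $\mathbf{A}_\infty$.
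Let $\rho$ be the anti-involution of $\U$ with $\rho(E_i)=q_i^{-1}F_iK_i$ and $\rho(K_h)=K_h$.
We use two results of \cite{Kas91}.
First, every module with a crystal base is isomorphic, together with that base, to a direct sum of modules $V_q(\lambda)$ with their standard crystal bases.
Second, $V_q(\lambda)$ has a symmetric form with $(zv,v')=(v,\rho(z)v')$ for $z\in\U$, which is $\mathbf{A}_\infty$-valued on the crystal lattice and makes $\KNT_N(\lambda)$ orthonormal at $q=\infty$.
In particular, this form is anisotropic.

Let $\U_\bullet\simeq\U(\so_{N-2})$ be generated by $E_j,F_j,K_j^{\pm1}$ ($j\in I_\bullet$) if $N\ne4$, and by $K_{2d_2}^{\pm1}$ if $N=4$.
For $N\ne4$, the algebra $\Ui$ is generated by $\U_\bullet$ and
\[
 B_1:=F_1+\varsigma\,\mathbf{T}_w(E_1)K_1^{-1}.
\]
Here, with Lusztig's automorphisms $\mathbf{T}_i=T''_{i,1}$,
\begin{align*}
 \varsigma&=(-q)^{n-2},&\mathbf{T}_w&=\mathbf{T}_2\cdots\mathbf{T}_{n-2}\mathbf{T}_n\mathbf{T}_{n-1}\mathbf{T}_{n-2}\cdots\mathbf{T}_2&&(N\text{ even}),\\
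 \varsigma&=(-1)^{n-1}q^{2n-3},&\mathbf{T}_w&=\mathbf{T}_2\cdots\mathbf{T}_{n-1}\mathbf{T}_n\mathbf{T}_{n-1}\cdots\mathbf{T}_2&&(N\text{ odd}),
\end{align*}
and $\mathbf{T}_w=1$ for $N=3$.
For $N=4$, it is generated by $\U_\bullet$, $F_1+E_2K_1^{-1}$, and $F_2+E_1K_2^{-1}$.
These are the algebras of \cite[\S\S6.2, 7.7]{Wat26}.
The following properties are known.
\begin{itemize}
\item $\Delta(\Ui)\subset\Ui\otimes\U$ \cite{Kol14}.
\item $\rho(\Ui)=\Ui$ \cite[Proposition 4.6]{BaWa18}.
\item At $q=1$, the generators of $\Ui$ generate a subalgebra $\mathfrak{k}\simeq\so_{N-1}$ of $\so_N$ \cite[\S10]{Kol14}.
It is the stabilizer of a nonisotropic vector, and both restrictions in $\so_N\supset\mathfrak{k}\supset\so_{N-2}$ obey \eqref{eq_branch}; see also \cite[\S\S6.1, 7.6]{Wat26}.
\end{itemize}
By the second property, orthogonal complements of $\Ui$-submodules of $V_q(\lambda)$ are submodules.
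Hence every $\U$-module is semisimple over $\Ui$, and nonisomorphic simple $\Ui$-submodules of $V_q(\lambda)$ are orthogonal.

\subsection{The spin module}
The spin module $S$ has a basis $\{v_\sigma\mid\sigma\in\cS\}$ of weight vectors, with $E_iv_\sigma=v_{\sigma+\alpha_i}$ and $F_iv_\sigma=v_{\sigma-\alpha_i}$.
A vector whose index is not in $\cS$ is read as $0$.
This basis induces a crystal base with crystal $\cS$.
We abbreviate $\pm\hf$ to $\pm$.

\begin{prop}[Flip homomorphism]\label{prop_flip}
The linear map $\gamma\colon S\to S$, $v_\sigma\mapsto v_{\gamma(\sigma)}$, is $\Ui$-linear.
Hence so is $\gamma\otimes1$ on $S\otimes M$, for every $\U$-module $M$.
\end{prop}
\begin{proof}
The map $\gamma$ commutes with $\U_\bullet$.
For $N=3$, the element $B_1$ acts as $\gamma$.
For $N\ge5$, we claim that
\begin{equation}\label{eq_B1}
 B_1v_{(\pm,-,*)}=v_{(\mp,+,*)},\qquad B_1v_{(\pm,+,*)}=0,
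\end{equation}
where $*$ stands for the remaining coordinates.
This operator commutes with $\gamma$.
For $N=4$, the two extra generators act as \eqref{eq_B1} and as its transpose, by inspection.

To prove \eqref{eq_B1}, recall that $\mathbf{T}_w(E_1)$ acts as $\mathbf{T}_wE_1\mathbf{T}_w^{-1}$.
Here $\mathbf{T}_iv_\sigma$ equals $-q_iv_{\sigma-\alpha_i}$, $v_\sigma$, or $v_{\sigma+\alpha_i}$ according as $\langle h_i,\sigma\rangle$ is $1$, $0$, or $-1$ \cite[5.2.2, 37.1.2]{Lus93}.
Under $\mathbf{T}_w$, the entry $\sigma_2$ travels to the right, changes sign, and travels back.
If $N$ is even, then $\sigma_n$ changes sign as well.

If $\sigma_2=-$, every step has coefficient $1$.
If $\sigma_2=+$, the change of sign contributes $-q$.
Each entry that is passed contributes $-q_1$ exactly once: on the way out if it is $-$, and on the way back if it is $+$.
There are $n-2$ such entries for odd $N$, and $n-3$ for even $N$.
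So the total coefficient is $\varsigma$.

It follows that $\mathbf{T}_w(E_1)K_1^{-1}$ sends $v_{(-,-,*)}$ to $\varsigma^{-1}v_{(+,+,*)}$ and kills the other basis vectors.
Since $F_1$ sends $v_{(+,-,*)}$ to $v_{(-,+,*)}$ and kills the others, \eqref{eq_B1} follows.
The last assertion comes from the coideal property.
\end{proof}

\subsection{Simple modules}
Let $\mathcal{C}$ be the category of $\Ui$-modules that embed in a $\U$-module.
Given $W\subset M$ in $\mathcal{C}$, intersect $W$ with the usual $\Q[q]_{(q-1)}$-form of $M$, set $q=1$, and extend scalars to $\mathbb{C}$.
This gives a semisimple $\mathfrak{k}$-module $W^\cl$ of the same dimension.
Traces on $W^\cl$ are specializations of traces on $W$.
So the isomorphism class of $W^\cl$ depends only on that of $W$, and it is additive in $W$.
Also, $(W\otimes M')^\cl\simeq W^\cl\otimes(M')^\cl$ for a $\U$-module $M'$.

For odd $N$, let $S^\pm\in\mathcal{C}$ be the $(\pm1)$-eigenspace of $\gamma$ on $S$.
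Their classical limits are the two half-spin modules.
We choose the isomorphism $\mathfrak{k}\simeq\so_{2n}$ so that
\[
 (S^\pm)^\cl\simeq V_{N-1}(\omega^\pm).
\]
The other choice only exchanges $\nu^+$ and $\nu^-$ for all $\nu$.

\begin{prop}[Homomorphism spaces]\label{prop_hom}
For $W,W'\in\mathcal{C}$, we have
\[
 \dim\Hom_{\Ui}(W,W')=\dim\Hom_{\mathfrak{k}}(W^\cl,(W')^\cl).
\]
\end{prop}
\begin{proof}
The rank of a linear system cannot increase under specialization, so $\le$ holds.
Both sides are additive, and $W,W'$ are direct summands of $\U$-modules.
It therefore suffices to prove equality for $\U$-modules $M,M'$.

Call a vector \emph{invariant} if $\Ui$ acts on it by the counit.
The coideal property identifies $\Hom_{\Ui}(M,M')$ with the space of invariants in $M'\otimes M^*$.
It also shows that a tensor product of invariants is invariant.
By \eqref{eq_branch}, the space of $\mathfrak{k}$-invariants in $V_N(\lambda)$ is a line if $\lambda\in\Z_{\ge0}\epsilon_1$, and zero otherwise.
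So we only need a nonzero invariant in each $V_q(k\epsilon_1)$.

By Proposition \ref{prop_flip}, the flip is an invariant in $S\otimes S^*$, and its component of weight $\epsilon_1$ is nonzero.
All weights of $S\otimes S^*$ have first coordinate at most $1$.
By the inequality already proved, only summands $V_q(0)$ and $V_q(\epsilon_1)$ can contain nonzero invariants.
Hence $V_q(\epsilon_1)$ has an invariant $v$ with nonzero component of weight $\epsilon_1$ (compare \cite[Propositions 6.3.1, 7.7.1]{Wat26}).
The image of $v^{\otimes k}$ in $V_q(k\epsilon_1)$ is invariant, and its component of highest weight is nonzero.
\end{proof}

\begin{lem}[Leading terms]\label{lem_leading}
Let $N$ be odd, let $\nu\in X^+_{N-1}$ with $\nu_r>0$, and put $\xi:=\nu-\omega$.
Then $(S^\pm\otimes V_q(\xi))^\cl$ is the direct sum of $V_{N-1}(\nu^\pm)$ and of modules $V_{N-1}(\eta)$ with $\eta^+<\nu$.
\end{lem}
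\begin{proof}
Half-spin modules are minuscule.
So the summands correspond to the pairs $(\zeta,\sigma)$ such that $\zeta\prec\xi$, $\sigma$ is a weight of $V_{N-1}(\omega^\pm)$, and $\eta=\zeta+\sigma$ is dominant.
We have $\eta^+\le\xi+\omega=\nu$.
Equality holds exactly when $(\zeta,\sigma)$ is $(\xi^+,\omega^+)$ or $(\xi^-,\omega^-)$.
Finally, $\omega^\mp$ is not a weight of $V_{N-1}(\omega^\pm)$.
\end{proof}

\begin{thm}[Branching rules]\label{thm_simple}
For each $\nu\in X^+_{N-1}$, there is a simple module $V^\imath(\nu)\in\mathcal{C}$, unique up to isomorphism, with $V^\imath(\nu)^\cl\simeq V_{N-1}(\nu)$.
These are all the simple objects of $\mathcal{C}$, and their endomorphisms are scalars.
Moreover,
\[
 V_q(\lambda)|_{\Ui}\simeq\bigoplus_{\nu\prec\lambda}V^\imath(\nu),\qquad
 V^\imath(\nu)|_{\U_\bullet}\simeq\bigoplus_{\mu\prec\nu}V_q(\mu).
\]
\end{thm}
\begin{proof}
For each $\nu$, some object of $\mathcal{C}$ has a classical limit that consists of $V_{N-1}(\nu)$ and of modules $V_{N-1}(\eta)$ with $\eta^+<\nu^+$.
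Indeed, if $N$ is even or $\nu_r=0$, we take $V_q(\widehat\nu)$ and use \eqref{eq_hat}.
Otherwise we use Lemma \ref{lem_leading}.
By induction on $\nu^+$, the class of $V_{N-1}(\nu)$ in the Grothendieck group is an integer combination of classes $[W^\cl]$ with $W\in\mathcal{C}$ simple.

By Proposition \ref{prop_hom}, the classical limits of nonisomorphic simple objects have no common constituent.
So such a combination has a single term, and $W^\cl\simeq V_{N-1}(\nu)$ for that term.
The same proposition gives uniqueness, completeness of the list, and the claim on endomorphisms.
The first branching rule now follows from \eqref{eq_branch}.
The second follows by comparing characters.
\end{proof}

\begin{rem}[The assumption in type $B$]
Finite-dimensional $\U$-modules are classical weight modules over $\Ui$ \cite{Wat21}, and hence so are their submodules.
Thus Theorem \ref{thm_simple} contains \cite[Assumption 7.7.2]{Wat26}, together with its extension to spin weights.
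\end{rem}

\section{Gelfand--Tsetlin bases at $q=\infty$}\label{sect_infty}
In this section, we lift Theorem \ref{thm_knuth} to $\Ui$-modules and prove the main theorem.

\subsection{Monomial homomorphisms}
Let $M$ be a $\U$-module with a crystal base $(\cL,\cB)$.
We give $\ol M:=\cL/q^{-1}\cL$ the inner product for which $\cB$ is orthonormal.
For a subspace $W\subset M$, let $\ol W\subset\ol M$ be the image of $W\cap\cL$.
It has the same dimension as $W$, and we call it the limit of $W$ at $q=\infty$.
Let $M[\nu]$ be the $V^\imath(\nu)$-isotypic component of $M$.

\begin{lem}[Isotypic components]\label{lem_orth}
The space $\ol M$ is the orthogonal direct sum of the spaces $\ol{M[\nu]}$, and $\cL=\bigoplus_\nu(\cL\cap M[\nu])$.
\end{lem}
\begin{proof}
We may assume that $M=V_q(\lambda)$.
The spaces $M[\nu]$ are mutually orthogonal, and hence so are their limits.
Counting dimensions gives the first claim, and Nakayama's lemma gives the second.
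\end{proof}

\begin{defi}[Monomial homomorphisms]
Let $M,M'$ be $\U$-modules with crystal bases $(\cL,\cB)$ and $(\cL',\cB')$.
A $\Ui$-linear map $f\colon M\to M'$ is \emph{monomial} if $f(\cL)\subset\cL'$ and the induced map $\ol f$ sends $\cB$ into $\cB'\sqcup\{0\}$.
\end{defi}

Composites of monomial maps are monomial, and $\ol f$ maps $\ol{M[\nu]}$ into $\ol{M'[\nu]}$.

\begin{lem}[Properties of monomial homomorphisms]\label{lem_mono}
Let $f\colon V_q(\lambda)\to V_q(\lambda')$ be monomial.
\begin{enumerate}
\item If $\ol f(T)\ne0$, then $\sP_\bullet(\ol f(T))=\sP_\bullet(T)$.
\item On each $\ol{V_q(\lambda)[\nu]}$, the map $\ol f$ is zero or injective.
\end{enumerate}
\end{lem}
\begin{proof}
As $f$ is $\U_\bullet$-linear, $\ol f$ preserves $\so_{N-2}$-weights and commutes with $\tE_j,\tF_j$ for $j\in I_\bullet$.
This gives (1).

For (2), let $\nu\prec\lambda$.
The module $V_q(\lambda)[\nu]$ has only scalar endomorphisms.
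So the two contragredient forms $(fv,fv')$ and $(v,v')$ on it are proportional.
The ratio lies in $\mathbf{A}_\infty$, and $\ol f$ multiplies all squared lengths in $\ol{V_q(\lambda)[\nu]}$ by its value at $q=\infty$.
\end{proof}

\begin{prop}[Lifting]\label{prop_lift}
Let $T,T'$ be tableaux of the same type.
Then there is a monomial map $f\colon V_q(\sh(T))\to V_q(\sh(T'))$ with $\ol f(T)=T'$.
It can be taken to be a composite of $\U$-linear maps and of maps $\gamma\otimes1$ on tensor powers of $S$.
\end{prop}
\begin{proof}
Suppose that $b$ and $b'$ are elements of crystal bases of two modules, with $\sP(b)=\sP(b')$.
By the uniqueness of crystal bases, a projection followed by an inclusion gives a $\U$-linear monomial map sending $b$ to $b'$.
By Proposition \ref{prop_flip}, the map $\gamma\otimes1$ on $S^{\otimes k}$ is monomial, and it induces the flip of spin words.
Now represent $T$ and $T'$ by spin words and apply Theorem \ref{thm_knuth}.
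\end{proof}

\subsection{Branching at $q=\infty$}
For $\nu=\nu^+\in X^+_{N-1}$, put $M\langle\nu\rangle:=\bigoplus_{\eta^+=\nu}M[\eta]$.
This equals $M[\nu]$ unless $N$ is odd and $\nu_r>0$.

\begin{prop}[Branching up to sign]\label{prop_coarse}
The space $\ol{M\langle\nu\rangle}$ is spanned by $\{b\in\cB\mid\nu(b)^+=\nu\}$.
\end{prop}
\begin{proof}
We may assume that $M=V_q(\lambda)$.
Put
\[
 M_{\le\nu}:=\bigoplus_{\eta^+\le\nu}M[\eta],\qquad \cB_{\le\nu}:=\{T\in\KNT_N(\lambda)\mid\nu(T)^+\le\nu\}.
\]
Let $T\in\cB_{\le\nu}$.
Proposition \ref{prop_lift} gives a monomial map $V_q(\widehat{\nu(T)})\to M$ that sends $T\dn$ to $T$.
By \eqref{eq_hat} and Theorem \ref{thm_simple}, its image lies in $M_{\le\nu}$.
Hence $\cB_{\le\nu}\subset\ol{M_{\le\nu}}$.

By Theorems \ref{thm_bij} and \ref{thm_simple}, we have $\#\cB_{\le\nu}=\dim M_{\le\nu}$.
So $\cB_{\le\nu}$ is a basis of $\ol{M_{\le\nu}}$, for every $\nu$.
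By Lemma \ref{lem_orth}, the space $\ol{M\langle\nu\rangle}$ is the orthogonal complement of $\sum_{\eta=\eta^+<\nu}\ol{M_{\le\eta}}$ in $\ol{M_{\le\nu}}$.
The claim follows because $\cB$ is orthonormal.
\end{proof}

\begin{lem}[Signs for minimal shapes]\label{lem_sign}
Let $N$ be odd and $\nu_r>0$.
Then $\ol{V_q(\nu)[\nu^\pm]}$ is spanned by the vectors $T\pm T^\sharp$ with $T\in\KNT_N(\nu)$ and $\nu(T)=\nu$.
\end{lem}
\begin{proof}
Let $M:=S\otimes V_q(\nu-\omega)$.
It contains $V_q(\nu)$ as a direct summand, compatibly with crystal bases.
By Lemma \ref{lem_leading}, the module $M[\nu^\pm]$ is simple and lies in $S^\pm\otimes V_q(\nu-\omega)$.
So it equals $V_q(\nu)[\nu^\pm]$, and it is the $(\pm1)$-eigenspace of $\gamma\otimes1$ on $M\langle\nu\rangle$.
By Proposition \ref{prop_coarse} and Lemma \ref{lem_twins}, the space $\ol{M\langle\nu\rangle}$ has a basis consisting of the tableaux $T$ and $T^\sharp$ in question, and $\gamma\otimes1$ exchanges $T$ with $T^\sharp$.
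\end{proof}

The next result extends \cite[Proposition 6.5.4, Theorem 6.5.5]{Wat26} to all $N$ and $\lambda$.

\begin{thm}[Reduction homomorphisms]\label{thm_red}
Let $\lambda\in X^+_N$ and $\nu=\nu^+\prec\lambda$.
There is a monomial map $f_\nu\colon V_q(\lambda)\to V_q(\widehat\nu)$ that restricts to an isomorphism $V_q(\lambda)\langle\nu\rangle\to V_q(\widehat\nu)\langle\nu\rangle$ and satisfies
\[
 \ol{f_\nu}(T)=\begin{cases}T\dn&\text{if }\nu(T)^+=\nu,\\0&\text{otherwise}.\end{cases}
\]
\end{thm}
\begin{proof}
Put $M:=V_q(\lambda)$.
Fix $T_0$ with $\nu(T_0)=\nu$, and take $f$ as in Proposition \ref{prop_lift} with $\ol f(T_0)=T_0\dn$.
Then $\ol f$ is nonzero on $\ol{M[\eta]}$ whenever $\eta^+=\nu$.
If there is only one such $\eta$, this follows from Proposition \ref{prop_coarse}.
If there are two, it holds because, by Lemma \ref{lem_sign}, the tableau $T_0\dn$ has a nonzero component for each of them.

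By Lemma \ref{lem_mono} (2), the map $\ol f$ is injective on $\ol{M\langle\nu\rangle}$.
Thus $f$ maps $M\langle\nu\rangle$ isomorphically onto $V_q(\widehat\nu)\langle\nu\rangle$.
Let $\nu(T)^+=\nu$.
By Proposition \ref{prop_coarse} and Lemma \ref{lem_mono} (1), $\ol f(T)$ is a tableau of shape $\widehat\nu$ and type $\tau(T)$.
If $N$ is even or $\nu_r=0$, it must be $T\dn$.

Otherwise, it is $T\dn$ or $(T\dn)^\sharp$.
By \eqref{eq_weight}, the values of $\langle d_1,\wt\rangle$ on these two tableaux differ by $1$, and $\langle d_1,\wt(T\dn)-\wt(T)\rangle$ does not depend on $T$.
If $f$ involves $k$ flips, then $\langle d_1,\wt(\ol f(T))-\wt(T)\rangle\equiv k\pmod 2$ for every such $T$.
So $\ol f(T_0)=T_0\dn$ implies $\ol f(T)=T\dn$.

Finally, let $f_\nu$ be the projection onto $M\langle\nu\rangle$ followed by $f$.
This projection is monomial by Lemma \ref{lem_orth} and Proposition \ref{prop_coarse}.
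\end{proof}

\begin{cor}[Branching at $q=\infty$]\label{cor_branch}
Let $\lambda\in X^+_N$ and $\nu=\nu^+\prec\lambda$, and let $T$ run over the tableaux of shape $\lambda$ with $\nu(T)=\nu$.
\begin{enumerate}
\item If $N$ is even or $\nu_r=0$, the tableaux $T$ form a basis of $\ol{V_q(\lambda)[\nu]}$.
\item If $N$ is odd and $\nu_r>0$, the vectors $T\pm T^\sharp$ form a basis of $\ol{V_q(\lambda)[\nu^\pm]}$.
\end{enumerate}
\end{cor}
\begin{proof}
Assertion (1) is Proposition \ref{prop_coarse}.
For (2), transport Lemma \ref{lem_sign} along $f_\nu$.
\end{proof}

\subsection{Gelfand--Tsetlin bases}
Let $G=(\lambda,\nu,H)\in\GTP_N(\lambda)$, where $H\in\GTP_{N-2}(\mu)$.
By Theorem \ref{thm_simple}, there is a $\U_\bullet$-linear embedding $V_q(\mu)\to V_q(\lambda)[\nu]$, unique up to a scalar.
Define the line $V_q(\lambda)[G]$ recursively as the image of $V_q(\mu)[H]$.
For $N\le4$, the latter means the one-dimensional module $V_q(\mu)$ itself.
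Then $V_q(\lambda)=\bigoplus_GV_q(\lambda)[G]$.

Write $G'\sim G$ if the two patterns agree up to the signs of their entries.
Recall that $\mathsf{neg}(G,G')$ is the number of positions at which both are negative.

\begin{thm}[Gelfand--Tsetlin bases at $q=\infty$]\label{thm_main}
Let $N\ge3$, $\lambda\in X^+_N$, and $G\in\GTP_N(\lambda)$.
The line $\ol{V_q(\lambda)[G]}$ is spanned by
\[
 T_G\quad\text{if $N$ is even},\qquad\qquad
 \sum_{G'\sim G}(-1)^{\mathsf{neg}(G,G')}\,T_{G'}\quad\text{if $N$ is odd}.
\]
\end{thm}
\begin{proof}
We use induction on $N$, the corresponding statement for $N\le2$ being trivial.
Write $G=(\lambda,\nu,H)$ and $W:=V_q(\lambda)[\nu]$.
Let $\cB_W$ be the basis of $\ol W$ from Corollary \ref{cor_branch}.

The operators $\tE_j,\tF_j$ ($j\in I_\bullet$) preserve $W\cap\cL$.
On tableaux, they preserve intermediate weights and commute with $\sharp$.
Hence $(W\cap\cL,\cB_W)$ is a crystal base of the $\U_\bullet$-module $W$.
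By Theorem \ref{thm_bij}, sending $T$, or $T\pm T^\sharp$, to $\sP_\bullet(T)$ is a crystal isomorphism
\[
 \cB_W\to\bigsqcup_{\mu\prec\nu}\KNT_{N-2}(\mu).
\]
By the uniqueness of crystal bases, it is induced by a $\U_\bullet$-linear isomorphism $W\to\bigoplus_{\mu\prec\nu}V_q(\mu)$ that identifies the lattices.
This isomorphism carries $V_q(\lambda)[G]$ to the line indexed by $H$.

The preimage of a tableau $T_{H'}$ is $T_{(\lambda,\nu,H')}$ if $N$ is even or $\nu_r=0$.
Otherwise it is
\[
 T_{(\lambda,\nu^+,H')}+\operatorname{sgn}(\nu_r)\,T_{(\lambda,\nu^-,H')}.
\]
Substituting these into the formula for $H$ gives the formula for $G$.
\end{proof}

For odd $N$, suppose that exactly $k$ of the rows $\lambda^2,\lambda^4,\dots,\lambda^{N-1}$ of $G$ have a nonzero last entry.
Then the class of $G$ under $\sim$ has $2^k$ elements.
The corresponding block of the transition matrix is the Hadamard matrix $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)^{\otimes k}$.

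\begin{ex}[The spin module of $\so_5$]
For $\sigma\in\cS=\KNT_5(\omega)$, we have $\GT(\sigma)=(\omega,(\hf,\sigma_1),(\hf),(\sigma_2))$.
The line indexed by this pattern is spanned at $q=\infty$ by
\[
 v_{(+,+)}+2\sigma_1v_{(-,+)}+2\sigma_2v_{(+,-)}+4\sigma_1\sigma_2v_{(-,-)}.
\]
\end{ex}

\begin{cor}[Closed formula for Watanabe's bijection]\label{cor_compare}
Let $N=2n$ and $\lambda\in X^+_N\cap\Z^n$.
For every $T\in\KNT_N(\lambda)$, the tableau $T\dn^{D_n}_{D\mathrm{II}_n}$ of \cite{Wat26} equals $T\dn$.
The bijection of \cite[Corollary 4.4.12 (1)]{Wat26} equals $\GT$, so its inverse is given by \eqref{eq_exponents} and \eqref{eq_inverse}.
\end{cor}
\begin{proof}
Let $T':=T\dn^{D_n}_{D\mathrm{II}_n}$, and write its shape as $\widehat\nu=(\nu,0)$.
Compose the $\nu$-component of the reduction homomorphism in \cite[Proposition 6.5.4]{Wat26} with the embedding in \cite[Theorem 6.4.2 (1)]{Wat26}.
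By those results, the composite is a monomial map $V_q(\lambda)\to V_q(\widehat\nu)$ that factors through $V^\imath(\nu)$ and sends $T$ to $T'$.

Corollary \ref{cor_branch} gives $\nu(T)=\nu=\nu(T')$, and Lemma \ref{lem_mono} gives $\sP_\bullet(T')=\sP_\bullet(T)$.
Hence $T'=T\dn$.
The reduction from $D\mathrm{II}_n$ to $D_{n-1}$ is an isomorphism of $\so_{N-2}$-crystals \cite[Corollary 4.4.7]{Wat26}, so it sends $T'$ to $\sP_\bullet(T)$.
The two bijections therefore agree by induction on $n$.
\end{proof}

\begin{thebibliography}{BaWa18}
\bibitem[BaWa18]{BaWa18} H. Bao and W. Wang, Canonical bases arising from quantum symmetric pairs, Invent. Math. 213 (2018), 1099--1177.
\bibitem[BeZe88]{BeZe88} A. Berenstein and A. Zelevinsky, Tensor product multiplicities and convex polytopes in partition space, J. Geom. Phys. 5 (1988), 453--472.
\bibitem[BBO05]{BBO05} P. Biane, P. Bougerol, and N. O'Connell, Littelmann paths and Brownian paths, Duke Math. J. 130 (2005), 127--167.
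\bibitem[BuSc17]{BuSc17} D. Bump and A. Schilling, Crystal Bases. Representations and Combinatorics, World Scientific, 2017.
\bibitem[DJM90]{DJM90} E. Date, M. Jimbo, and T. Miwa, Representations of $U_q(\mathfrak{gl}(n,\mathbb{C}))$ at $q=0$ and the Robinson--Schensted correspondence, in: Physics and Mathematics of Strings, World Scientific, 1990, 185--211.
\bibitem[FOS09]{FOS09} G. Fourier, M. Okado, and A. Schilling, Kirillov--Reshetikhin crystals for nonexceptional types, Adv. Math. 222 (2009), 1080--1116.
\bibitem[Kas91]{Kas91} M. Kashiwara, On crystal bases of the $q$-analogue of universal enveloping algebras, Duke Math. J. 63 (1991), 465--516.
\bibitem[KaNa94]{KaNa94} M. Kashiwara and T. Nakashima, Crystal graphs for representations of the $q$-analogue of classical Lie algebras, J. Algebra 165 (1994), 295--345.
\bibitem[Kol14]{Kol14} S. Kolb, Quantum symmetric Kac--Moody pairs, Adv. Math. 267 (2014), 395--469.
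\bibitem[KoSt25]{KoSt25} S. Kolb and J. Stephens, Representation theory of very non-standard quantum $\so(2N-1)$, J. Pure Appl. Algebra 229 (2025), Paper No. 107990.
\bibitem[Lit98]{Lit98} P. Littelmann, Cones, crystals, and patterns, Transform. Groups 3 (1998), 145--179.
\bibitem[Lus93]{Lus93} G. Lusztig, Introduction to Quantum Groups, Birkh\"auser, 1993.
\bibitem[Mee26]{Mee26} S. Meereboer, Symmetries for spherical functions of type $\chi$ for quantum symmetric pairs, Transform. Groups 31 (2026), 1851--1894.
\bibitem[Mol06]{Mol06} A. I. Molev, Gelfand--Tsetlin bases for classical Lie algebras, in: Handbook of Algebra, Vol. 4, Elsevier, 2006, 109--170.
\bibitem[Sch08]{Sch08} A. Schilling, Combinatorial structure of Kirillov--Reshetikhin crystals of type $D_n^{(1)}$, $B_n^{(1)}$, $A_{2n-1}^{(2)}$, J. Algebra 319 (2008), 2938--2962.
\bibitem[Schl26]{Schl26} P. Schl\"osser, Characters of quantum symmetric pairs, arXiv:2608.25613.
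\bibitem[Wat21]{Wat21} H. Watanabe, Classical weight modules over $\imath$quantum groups, J. Algebra 578 (2021), 241--302.
\bibitem[Wat26]{Wat26} H. Watanabe, Kashiwara--Nakashima tableaux, Gelfand--Tsetlin patterns, and quantum symmetric pairs, arXiv:2608.30780.
\end{thebibliography}
\end{document}
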